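\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\an}{\mathrm{an}}
\newcommand{\tW}{\widetilde W}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\cl}{cl}
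\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Brill--Noether cycles on tropical Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tropical Poincar\'e formula of Gross and Shokrieh computes the class of the locus of effective divisor classes on a metric graph. They conjectured an extension to all ranks: every Brill--Noether locus should contain a canonical tropical cycle of the expected dimension and class. We prove this for every metric graph, also with ramification imposed at a marked point. The cycle is characterized by continuity in the edge lengths and compatibility with tropicalization. Wherever the tropical locus has the expected dimension, the cycle is the tropicalized Brill--Noether scheme of every Mumford curve with the given skeleton, in any characteristic.
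\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Fix $g\geq 2$ and integers $r,d$ such that $r$, $g-d+r$ and $\rho=g-(r+1)(g-d+r)$ are nonnegative. On a general curve $C$ of genus $g$, the scheme $W^r_d(C)$ of line bundles of degree $d$ and rank at least $r$ has dimension $\rho$. Its homology class is
\begin{equation}\label{eq:class}
\left(\prod_{i=0}^r\frac{i!}{(g-d+r+i)!}\right)[\Theta]^{g-\rho}
\end{equation}
(see \cite[Chapters V and VII]{ACGH}). The case $r=0$ is the Poincar\'e formula.

For a metric graph $\Gamma$ of genus $g$, the locus $W^r_d(\Gamma)\subseteq\Pic^d(\Gamma)$ is a nonempty polyhedral set \cite{Baker,LPP}. Gross and Shokrieh \cite[Theorem A]{GS} proved that for $r=0$ it has a fundamental cycle, with class \eqref{eq:class} in tropical homology. This cannot extend verbatim to $r>0$, because $W^r_d(\Gamma)$ may have dimension greater than $\rho$ on an open subset of the moduli space of metric graphs \cite{LPP}. They conjectured instead that $W^r_d(\Gamma)$ always contains a canonical tropical subvariety $Z^r_d$ of pure dimension $\rho$ and class \eqref{eq:class} \cite[\S1.3]{GS}. This makes a question of Pflueger \cite[Question 6.2]{Pflueger} precise.

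The closest earlier results concern special graphs or special ranks. For a generic chain of loops, $W^r_d(\Gamma)$ is a union of $\rho$-dimensional tori indexed by tableaux \cite{CDPR,Pflueger}, and its points lift to algebraic curves \cite{CJP}. For $r=1$ and $\rho=0$, Draisma and Vargas \cite{DV,Vargas} obtain the Catalan number as a weighted count of tropical morphisms to trees. Tawfeek \cite{Tawfeek} develops a tropical Porteous formula and asks whether it gives access to the conjecture. In another direction, Ghosh and Shokrieh \cite{GhS} prove a generalized Poincar\'e formula on tropical abelian varieties.

\subsection{Our contribution}

We prove the conjecture for all $g,r,d$ and all metric graphs. The conjecture does not define the word `canonical', and we make it precise by a uniqueness statement. A \emph{lift} of $\Gamma$ is a curve of genus $g$ over a non-archimedean field, together with an identification of its minimal skeleton with $\Gamma$.

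\begin{ithm}[= Theorem \ref{thm:unmarked}]\label{A}
There is a unique way to assign to each metric graph $\Gamma$ of genus $g$ a tropical $\rho$-cycle $Z^r_d(\Gamma)$ on $\Pic^d(\Gamma)$ so that the following hold.
\begin{enumerate}
\item[(i)] The cycle depends continuously on the edge lengths, also when the edges of a forest shrink to length zero.
\item[(ii)] If $\Gamma$ is trivalent with $\Q$-linearly independent edge lengths, then $Z^r_d(\Gamma)=\trop[W^r_d(C)]$ for every lift $C$ of residue characteristic zero.
\end{enumerate}
This cycle is effective, compatible with isometries, and supported on $W^r_d(\Gamma)$. Modulo tropical homological equivalence, and modulo numerical equivalence,
\[
Z^r_d(\Gamma)=\left(\prod_{i=0}^r\frac{i!}{(g-d+r+i)!}\right)[\Theta]^{g-\rho}.
\]
\end{ithm}

The weights of $Z^r_d(\Gamma)$ are positive integers. Weights greater than $1$ are unavoidable in any solution of the conjecture (Example \ref{ex:weight}).

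We deduce Theorem \ref{A} from a statement about Pflueger's loci $W^\lambda(\Gamma,w)$, in which a partition $\lambda$ prescribes ramification at a point $w\in\Gamma$. Write $f^\lambda$ for the number of standard Young tableaux of shape $\lambda$.

\begin{ithm}[= Theorem \ref{thm:marked}]\label{B}
Let $|\lambda|\leq g$. The analogues of \textup{(i)} and \textup{(ii)} determine effective tropical cycles $Z^\lambda(\Gamma,w)$, supported on $W^\lambda(\Gamma,w)$, of class $\frac{f^\lambda}{|\lambda|!}[\Theta]^{|\lambda|}$.
\end{ithm}

These cycles govern the specialization of linear series well beyond the situation of (ii).

\begin{ithm}[= Theorems \ref{thm:general} and \ref{thm:every}]\label{C}
Let $|\lambda|\leq g$ and $\rho=g-|\lambda|$. The equality $\trop[W^\lambda(C,p)]=Z^\lambda(\Gamma,w)$ holds
\begin{enumerate}
\item[(a)] for a general lift of residue characteristic zero of any $(\Gamma,w)$;
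\item[(b)] for every lift of residue characteristic zero, if $(\Gamma,w)$ is trivalent and its edge lengths lie in a certain dense open set;
\item[(c)] for every lift in any characteristic, over each open set in which $W^\lambda(\Gamma,w)$ has dimension at most $\rho$.
\end{enumerate}
Moreover, for every lift with $\dim W^\lambda(C,p)=\rho$, the two sides are joined by a continuous path of effective tropical cycles supported on $W^\lambda(\Gamma,w)$.
\end{ithm}

Property (ii) can fail in residue characteristic $2$ (Example \ref{ex:two}). In particular, there need not be a cycle that is the tropicalization for all lifts.

We define $Z^\lambda(\Gamma,w)$ using a \emph{generic lift}, whose Schottky parameters are independent variables. This is a version, in the coordinates of Ichikawa \cite{Ichikawa}, of the skeleton of the moduli space of curves \cite{ACP}. We compute the class using Beauville's decomposition of the Chow ring and the case $r=0$ from \cite{GS}. The main technical point is that the tropicalization, with its weights, varies continuously with the Schottky parameters over $\Z$. Our proof of this is modelled on Rabinoff's continuity of roots \cite{Rabinoff}. See \cite{HR} for related results on algebraic families in tori, and \cite{PT} for Schottky spaces over $\Z$.

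\subsection{Further directions}

Although $Z^r_d(\Gamma)$ depends only on $\Gamma$, our construction uses non-archimedean geometry. We do not obtain a chip-firing rule for its weights, nor a combinatorial proof that $W^r_d(\Gamma)$ is nonempty. For $r=1$ and $\rho=0$, it would be interesting to compare its weights with the multiplicities in \cite{Vargas}.

\subsection{The structure of this paper}

In \S\ref{sec:trop} we collect what we need about tropical cycles and tropicalization. In \S\ref{sec:class} we compute the class of a tropicalized Brill--Noether scheme. We construct the generic lift in \S\ref{sec:lift} and study families in \S\ref{sec:families}. The main theorems, their consequences, and two examples are in \S\ref{sec:main}.

\subsection*{Notation}

As in \cite{GS}, graphs are finite, connected, and have no leaves. A \emph{valued field} $K$ is complete for a real valuation $\val=-\log|\cdot|$, with valuation ring $K^\circ$. Tropicalization is invariant under extension of valued fields. We therefore assume, unless stated otherwise, that $K$ is algebraically closed with value group $\R$.

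\section{Tropical cycles and tropicalization}\label{sec:trop}

\subsection{Tropical cycles as measures}

Let $N$ be a lattice of rank $g$ with dual $M$. We identify tropical cycles on a real torus $N_\R/\Lambda$ with periodic cycles on $N_\R$. Let $A$ be a tropical $k$-cycle with $k$-cells $\sigma$ and weights $m_\sigma$. Let $\eta_\sigma\in\bigwedge^kN$ be a primitive $k$-vector parallel to $\sigma$, and let $\vol_\sigma$ be the Lebesgue measure on $\sigma$ normalized by $N$. The vector-valued measure
\[
\mu_A=\sum_\sigma m_\sigma\,(\eta_\sigma\otimes\eta_\sigma)\vol_\sigma
\]
determines $A$. A family of cycles is \emph{continuous} if $\int\phi\,d\mu_A$ varies continuously for every continuous function $\phi$ on $N_\R$ with compact support.

On $N_\R/\Lambda$, the class $\cyc(A)\in\bigwedge^k\Lambda\otimes\bigwedge^kN$ is represented by $\sum m_\sigma\,\sigma\otimes\eta_\sigma$, with $\sigma$ oriented by $\eta_\sigma$. Integrating constant forms over this chain gives
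\begin{equation}\label{eq:mass}
\cyc(A)=\pm\mu_A(N_\R/\Lambda),
\end{equation}
where the sign is a matter of convention and depends only on $k$.

A \emph{$k$-box} consists of a basis of $N$ and a product $\Pi=P\times P'\subseteq\R^k\times\R^{g-k}$ of nondegenerate compact intervals with rational endpoints. It is \emph{adapted} to a set $S$ if $S\cap(P\times\partial P')=\emptyset$. Let $\omega\in\bigwedge^kM$ be the wedge product of the first $k$ coordinates. For almost every $y\in P$ we have the \emph{slice}
\[
A_{\Pi,y}=\sum_\sigma\ \sum_{x\in\sigma\cap(\{y\}\times P')}m_\sigma\,|\langle\omega,\eta_\sigma\rangle|\,(x),
\]
which is a $0$-cycle. We evaluate functions on $0$-cycles by linearity.

\begin{lemma}\label{lem:boxes}
Let $S\subseteq N_\R$ be polyhedral of dimension at most $k$ near a point $x$. There are finitely many arbitrarily small $k$-boxes $\Pi_j=P_j\times P_j'$, adapted to $S$ and containing $x$ in their interiors, and tensors $\psi_j$, such that
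\[
\int\phi\,d\mu_A=\sum_j\psi_j\int_{P_j}\phi(A_{\Pi_j,y})\,dy
\]
for every tropical $k$-cycle $A$ and every continuous $\phi$ supported on $\bigcap_j\Pi_j$.
\end{lemma}

\begin{proof}
The measure $\mu_A$ takes values in the span $H$ of the tensors $\eta\otimes\eta$ with $\eta$ decomposable. The functionals $\omega\otimes\omega$ with $\omega$ decomposable span $H^*$, as one sees by identifying $N_\R$ with $M_\R$ through an inner product. This remains true if $\omega$ is restricted to a Zariski dense subset of the Grassmannian. So we may span $H^*$ by finitely many $\omega_j\otimes\omega_j$ that come from bases of $N$ whose projection to $\R^k$ is injective on each cell of $S$ through $x$. For such a basis, we get an adapted box by first choosing $P_j'$ small and then $P_j$ much smaller. The change of variables formula gives
\[
\int\phi\,d\langle\mu_A,\omega_j\otimes\omega_j\rangle=\int_{P_j}\phi(A_{\Pi_j,y})\,dy,
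\]
and the lemma follows.
\end{proof}

\subsection{Tropicalization}\label{subsec:trop}

Let $T=\Spec K[M]$, with its map $\trop\colon T^\an\to N_\R$. For a closed analytic subspace $X\subseteq T^\an$, write $X_\Pi=X\cap\trop^{-1}(\Pi)$. If $X$ has pure dimension $k$, then $\trop(X)$ is a locally finite rational polyhedral set of pure dimension $k$ \cite[Theorem 1.1]{Gub07}. It carries positive integer weights that make it a tropical cycle $\trop[X]$; see \cite{CLD} and \cite[\S7]{Gub16}.

The definition of these weights amounts to the following. For a $k$-box $\Pi$ and almost every $y\in P$, the slice $\trop[X]_{\Pi,y}$ is the tropicalization of the geometric fiber of $X_\Pi\to\mathbb G_m^{k,\an}$ over the Gauss point $\zeta_y$ of $\trop^{-1}(y)$. The points of this fiber are counted with their lengths.

\subsection{Mumford curves and Brill--Noether loci}

A \emph{lift} of a marked metric graph $(\Gamma,w)$ is a lift $C$ of $\Gamma$ with a point $p\in C(K)$ that retracts to $w$. Then $C^\an$ is the quotient of an open subset of $\PP^{1,\an}$ by a Schottky group isomorphic to $\pi_1(\Gamma,w)$. Put $M=H_1(\Gamma;\Z)$, so that $N_\R=H^1(\Gamma;\R)$ is the universal cover of $\Jac(\Gamma)$.

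A point $z\in T$ defines a line bundle $L_z$ on $C$, whose sections are the functions with $f\circ\gamma=z(\gamma)f$. The map $z\mapsto L_z$ is the universal cover of the Jacobian $J$ of $C$ \cite[Chapter VI]{GvdP}. The map $\trop$ descends to $J^\an\to\Jac(\Gamma)$, and it sends the class of a divisor to the class of its retraction \cite{BR}. By \S\ref{subsec:trop}, an algebraic cycle on $J$ tropicalizes to a tropical cycle on $\Jac(\Gamma)$.

Fix a partition $\lambda=(\lambda_1\geq\lambda_2\geq\cdots)$ with $\rho=g-|\lambda|\geq0$. For each nonzero part put $d_i=g-1+i-\lambda_i\geq0$. Following \cite{Pflueger}, set
\begin{align*}
W^\lambda(C,p)&=\{L\in J\mid h^0(L(d_ip))\geq i\text{ for all }i\},\\
W^\lambda(\Gamma,w)&=\{D\in\Jac(\Gamma)\mid \operatorname{rank}(D+d_iw)\geq i-1\text{ for all }i\}.
\end{align*}
The rectangle with $r+1$ rows of length $g-d+r$ gives translates of the loci $W^r_d$. The set $W^\lambda(\Gamma,w)$ is polyhedral \cite{LPP}. The specialization lemma \cite{Baker,AB} gives
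\begin{equation}\label{eq:spec}
\trop W^\lambda(C,p)\subseteq W^\lambda(\Gamma,w).
\end{equation}

We give $W^\lambda(C,p)$ its usual determinantal scheme structure. All its components have dimension at least $\rho$. We call $(C,p)$ \emph{$\lambda$-general} if they all have dimension $\rho$. This holds on a dense open subset of $M_{g,1}$ in every characteristic. That is the marked Brill--Noether theorem of Eisenbud and Harris, in the form proved in \cite{Pflueger}.

\section{Classes of tropicalized Brill--Noether schemes}\label{sec:class}

Let $(C,p)$ be a lift of $(\Gamma,w)$. For a $k$-cycle $Y$ on $J$, put $\cl(Y)=\cyc(\trop Y)$. The tropical homology of $\Jac(\Gamma)$ is torsion-free, so we may compute with rational coefficients.

\begin{lemma}\label{lem:cl}
The map $\cl$ factors through $\CH_k(J)$, and $\cl(n_*Y)=n^{2k}\cl(Y)$ for every integer $n\geq1$.
\end{lemma}

\begin{proof}
We use the real differential forms of Chambert-Loir and Ducros \cite{CLD,Gub16}. An element $\alpha\in\bigwedge^kM\otimes\bigwedge^kM$ is a translation-invariant $(k,k)$-form on $N_\R$. It induces a smooth form on $J^\an$ that is closed under $d'$ and $d''$. The definition of the integral and \eqref{eq:mass} give $\int_{Y^\an}\alpha=\pm\langle\alpha,\cl(Y)\rangle$, with a sign depending only on $k$.

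Let $f$ be a nonzero rational function on a subvariety $V\subseteq J$ of dimension $k+1$. The Poincar\'e--Lelong formula $d'd''[\log|f|]=\delta_{\operatorname{div}f}$ \cite[\S4.6]{CLD} shows that the integral of $\alpha$ over $\operatorname{div}f$ vanishes. This proves the first claim. The second follows from $n^*\alpha=n^{2k}\alpha$ and the projection formula.
\end{proof}

For $0\leq k\leq g$, let $W_k\subseteq J$ and $\tW_k\subseteq\Jac(\Gamma)$ be the images of $C^k$ and $\Gamma^k$ under the Abel--Jacobi maps based at $p$ and $w$.

\begin{lemma}\label{lem:Wk}
We have $\trop[W_k]=[\tW_k]$.
\end{lemma}

\begin{proof}
The supports agree, so we must show that the weight at a general point $x\in\tW_k$ is $1$. By the proof of \cite[Proposition 8.3]{GS}, the fiber of $\Gamma^k$ over $x$ consists of the permutations of one tuple. Its entries lie in distinct open edges whose removal leaves $\Gamma$ connected. Complete these edges to the complement of a spanning tree, and use the fundamental circuits as coordinates.

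Let $\Pi$ be a small adapted box around $x$. Its preimage in $(C^k)^\an$ consists of the permuted copies of a product $B$ of $k$ annuli, with coordinates $u_1,\dots,u_k$. Consider
\[
B\longrightarrow (W_k)_\Pi\longrightarrow\trop^{-1}(P).
\]
The $i$-th coordinate of the composite is a unit whose valuation differs from $\val(u_i)$ by a constant. It therefore has the form $c_iu_i(1+h_i)$ with $|h_i|<1$, and the composite is an isomorphism. The first map is surjective and $W_k$ is reduced, so the second map has degree $1$.
\end{proof}

\begin{prop}\label{prop:class}
If $(C,p)$ is $\lambda$-general, then
\[
\cl[W^\lambda(C,p)]=f^\lambda\cyc[\tW_\rho]=\frac{f^\lambda}{|\lambda|!}\cyc\bigl([\Theta]^{|\lambda|}\bigr).
\]
\end{prop}

\begin{proof}
Let $\mathcal L$ be the Poincar\'e bundle on $C\times J$ that is trivial along $\{p\}\times J$, and let $\pi$ be the projection to $J$. For $m\gg0$, put $E=\pi_*\mathcal L(mp)$ and $E_i=\pi_*(\mathcal L(mp)/\mathcal L(d_ip))$. Then $W^\lambda(C,p)$ is the locus where $\dim\ker(E\to E_i)\geq i$ for all $i$, and the $E_i$ have trivial Chern classes. By the Kempf--Laksov formula \cite{KL}, its class is $\det(c_{\lambda_i+j-i}(-E))$. The case of one row gives $c_j(-E)=[W_{g-j}]$. Hence
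\begin{equation}\label{eq:KL}
[W^\lambda(C,p)]=\det\bigl([W_{g-\lambda_i+i-j}]\bigr)\quad\text{in }\CH^*(J),
\end{equation}
where $[W_k]=0$ for $k>g$.

We recall Beauville's decomposition \cite{Be83,Be86,DM}. One has $\CH_k(J)_\Q=\bigoplus_s\CH_{k,(s)}$, where $n_*$ acts on $\CH_{k,(s)}$ by $n^{2k+s}$. The index $s$ is additive for the intersection product and for the Pontryagin product $\star$. For $1$-cycles only $s\geq0$ occurs, and the part with $s=0$ injects into cohomology. So the component of $[W_1]$ with $s=0$ is $c=\theta^{g-1}/(g-1)!$, where $\theta$ is a symmetric theta divisor. Moreover, $c^{\star k}/k!=\theta^{g-k}/(g-k)!$.

Since $[W_k]=[W_1]^{\star k}/k!$, it follows that $[W_{g-j}]$ equals $\theta^j/j!$ plus terms with $s>0$. By \eqref{eq:KL}, the component of $[W^\lambda(C,p)]$ with $s=0$ is
\[
\det\left(\frac1{(\lambda_i+j-i)!}\right)\theta^{|\lambda|}=\frac{f^\lambda}{|\lambda|!}\,\theta^{|\lambda|}.
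\]
This is also the component of $f^\lambda[W_\rho]$ with $s=0$. By Lemma \ref{lem:cl}, the map $\cl$ kills all components with $s\neq0$. The first equality now follows from Lemma \ref{lem:Wk}. The second is the tropical Poincar\'e formula \cite[Theorem A]{GS}.
\end{proof}

\section{The generic lift of a metric graph}\label{sec:lift}

\subsection{Plumbing parameters}

Let $G$ be a graph of genus $g$ with a base vertex $w$, and orient its edges. Let $\sigma_G$ be the set of $\ell\in\R_{\geq0}^{E(G)}$ such that the edges of length zero form a forest. Each $\ell\in\sigma_G$ defines a marked metric graph $(\Gamma_\ell,w)$ of genus $g$. All the tori $\Jac(\Gamma_\ell)$ have the same universal cover $N_\R=H^1(G;\R)$. We write $\ell>0$ if all $\ell_e$ are positive.

Let
\[
R=\Z[a_e,b_e,q_e^{\pm1}\mid e\in E(G)],\qquad\gamma_e(x)=b_e+\frac{q_e}{x-a_e}.
\]
We attach a projective line $\PP^1_v$ to each vertex $v$, and view $\gamma_e$ as an isomorphism from the line at the tail of $e$ to the line at its head. Inverting $\gamma_e$ exchanges $a_e$ and $b_e$. Composition along loops gives a representation $\pi_1(G,w)\to\PGL_2(R)$.

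Let $\cV$ be the set of semivaluations $\xi\colon R\to\R\cup\{\infty\}$, with the topology of pointwise convergence. Each $\xi$ is represented by values of the parameters in a valued field, of arbitrary characteristic. We call $\xi$ \emph{Schottky} if the representation is an isomorphism onto a Schottky group for which $\infty\in\PP^1_w$ is an ordinary point. We then get a Mumford curve $C_\xi$, marked at the image $p$ of $\infty$. We write $X_\xi\subseteq T^\an$ for the preimage of $W^\lambda(C_\xi,p)$.

For $\ell>0$, we call $\xi$ a \emph{plumbing of type $\ell$} if
\begin{itemize}
\item $\xi(q_e)=\ell_e$ and $\xi(a_e),\xi(b_e)\geq0$ for all $e$, and
\item at each vertex, the $a_e$ of the outgoing edges and the $b_e$ of the incoming edges have pairwise distinct residues.
\end{itemize}
In this case $\gamma_e$ identifies the annuli $0<\val(x-a_e)<\ell_e$ and $0<\val(x-b_e)<\ell_e$, and the universal cover of $\Gamma_\ell$ embeds equivariantly and isometrically in $\PP^{1,\an}$. So $\xi$ is Schottky and $(C_\xi,p)$ is a lift of $(\Gamma_\ell,w)$. Conversely, every lift arises from a plumbing. Indeed, it suffices to choose equivariantly, at each vertex of the universal cover, a coordinate on $\PP^1$ with that vertex as its Gauss point and with $\infty$ in no edge direction. Over $w$ we take $\infty$ to be a preimage of $p$.

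For $\ell\in\sigma_G$, define $\xi_\ell\in\cV$ by
\[
\xi_\ell\Bigl(\sum_\nu f_\nu(a,b)\,q^\nu\Bigr)=\min\{\langle\nu,\ell\rangle\mid f_\nu\neq0\}.
\]
The map $\ell\mapsto\xi_\ell$ is continuous.

\begin{lemma}\label{lem:generic}
For every $\ell\in\sigma_G$, the point $\xi_\ell$ is Schottky and defines a lift of $(\Gamma_\ell,w)$. Up to extension of valued fields, this lift depends only on the marked metric graph. The underlying lift of $\Gamma_\ell$ does not depend on $w$.
\end{lemma}

\begin{proof}
For $\ell>0$, the point $\xi_\ell$ is a plumbing of type $\ell$. Say that $\gamma=b+q/(x-a)$ is \emph{$l$-generic} over a subfield $k\subseteq K$ if the valuation on $k[a,b,q]$ is the monomial one with weights $(0,0,l)$. Equivalently, $a,b,q$ have these valuations and their leading terms are algebraically independent over the leading terms of $k$. A family $(\gamma_e)$ represents $\xi_\ell$ if and only if $\Q$ is trivially valued and each $\gamma_e$ is $\ell_e$-generic over the field generated by its predecessors. Here the edges may be taken in any order. We need two observations.

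(1) If $\gamma$ is $l$-generic over $k$ and $\alpha\in\PGL_2(k^\circ)$, then so are $\alpha\gamma$ and $\gamma\alpha$. For $l=0$ this is clear, since genericity then means that $\gamma$ reduces to the generic point of $\PGL_2$. For $l>0$, the parameters of $\alpha\gamma$ have the same leading terms as $(a,\alpha(b),\alpha'(b)q)$, and this substitution is birational. The case of $\gamma\alpha$ follows by inversion.

(2) If $l_1,l_2>0$, $\gamma_1$ is $l_1$-generic over $k$, and $\gamma_2$ is $l_2$-generic over $k(\gamma_1)$, then $\gamma_2\gamma_1$ is $(l_1+l_2)$-generic over $k$. Indeed, with $c=b_1-a_2$, its parameters are
\[
(a_1-q_1/c,\ \ b_2+q_2/c,\ \ -q_1q_2/c^2).
\]

Suppose that $\ell_e=0$. Identify the lines at the two ends of $e$ by $\gamma_e$, keeping the coordinate on $\PP^1_w$. This leaves the representation unchanged and multiplies the adjacent $\gamma_{e'}$ by $\gamma_e^{\pm1}$. By (1), we obtain the point $\xi_\ell$ for the graph $G/e$. This reduces us to the case $\ell>0$. By (2), the lift is unchanged when we erase a bivalent vertex other than $w$. It is clearly unchanged when we reverse or relabel edges. Finally, changing the base vertex only conjugates the Schottky group.
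\end{proof}

\begin{defn}
We call the lift in Lemma \ref{lem:generic} the \emph{generic lift}.
\end{defn}

\subsection{Connecting a lift to the generic lift}

\begin{lemma}\label{lem:path}
Let $\ell>0$. Every plumbing $\xi$ of type $\ell$ is joined to $\xi_\ell$ by a path in $\cV$ of plumbings of type $\ell$, all of which are $\lambda$-general except possibly at the initial time. In particular, the generic lift is $\lambda$-general.
\end{lemma}

\begin{proof}
Over a valued field $K$, the plumbings of type $\ell$ form a smooth connected affinoid domain $B$ in the space of parameters. It carries a family of smooth marked curves (see \cite{Ichikawa,PT}). The image of $B(K)$ in $M_{g,1}(K)$ is the set of all lifts of $(\Gamma_\ell,w)$. This set is nonempty. It is open in the valuation topology, because the stable reduction and the thicknesses of its nodes are locally constant. So it is Zariski dense. It follows that the points of $B$ that are not $\lambda$-general lie in a proper Zariski closed subset. Such a subset contains no Gauss point of a polydisc with positive radii.

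Represent $\xi$ by a point of $B(K)$. For $s\in[0,1]$, take the Gauss point of the polydisc around it that has radii $s$, $s$ and $s|q_e|$ in the coordinates $a_e$, $b_e$ and $q_e$. This is a path in $B$, and it is $\lambda$-general for $s>0$. Its end point is the monomial point with weights $(0,0,\ell_e)$ over $K$. The image of that point in $\cV$ depends only on $\val|_\Z$, and equals $\xi_\ell$ if $\val|_\Z$ is trivial.

Otherwise $\val|_\Z$ is $\epsilon$ times the order at some prime, with $0<\epsilon\leq\infty$. We continue the path by letting $\epsilon$ decrease to $0$. Each point on the way is the monomial point over a suitable valued field, so it is $\lambda$-general by the first paragraph.
\end{proof}

\section{Brill--Noether schemes in families}\label{sec:families}

\begin{prop}\label{prop:family}
Let $\xi_0\in\cV$ be Schottky, and let $\Pi=P\times P'$ be a $\rho$-box adapted to $\trop(X_{\xi_0})$. There are a neighborhood $V$ of $\xi_0$, an integer $n\geq0$, and a finite set $\cF\subseteq R\setminus\{0\}$ with the following properties.
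\begin{enumerate}
\item[(a)] Every $\xi\in V$ is Schottky, and $(X_\xi)_\Pi\to\trop^{-1}(P)$ is finite and flat of degree $n$.
\item[(b)] The tropicalization $S(\xi,y)\in\Sym^n\Pi$ of its geometric fiber over $\zeta_y$ is continuous in $(\xi,y)\in V\times P$.
\item[(c)] If $\xi,\xi'\in V$ agree on $\cF$, then $S(\xi,y)=S(\xi',y)$ for all $y\in P$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the base ring.}
A Schottky group for which $\infty$ is ordinary has a good fundamental domain containing $\infty$ \cite[Chapter I, \S4]{GvdP}. This means that $\pi_1(G,w)$ has a basis acting at $\xi_0$ by
\[
\gamma_i(x)=c_{-i}+\frac{\kappa_i}{x-c_i}\qquad(1\leq i\leq g),
\]
and that there are disjoint closed discs around the $2g$ points $c_h$, such that the radii at $c_i$ and $c_{-i}$ have product $|\kappa_i|$.

Adjoin a variable $t$, and extend each $\xi\in\cV$ to $R[t^{\pm1}]$ by $\xi(\sum f_jt^j)=\min_j(\xi(f_j)+j\epsilon)$. Here $\epsilon$ is a small positive rational number. Let $R'$ be obtained from $R[t^{\pm1}]$ by inverting an element on which $\xi_0$ is finite. We choose it so that $R'$ contains the $c_h$, and contains the $\kappa_i$ and the differences $c_h-c_{h'}$ as units. If $\epsilon$ is small enough, there are powers $s_i$ of $t$ such that, with $s_{-i}=\kappa_i/s_i$, the elements
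\[
\delta_{hh'}=\frac{s_h}{c_h-c_{h'}}\qquad(h\neq h')
\]
satisfy $\xi_0(\delta_{hh'})>\epsilon$.

Let $R_0\subseteq R'$ be a $\Z[t]$-algebra generated by finitely many elements on which $\xi_0$ is positive. We include the $\delta_{hh'}/t$ among the generators and require $R_0[1/t]=R'$. Let $\cA_0$ be the $t$-adic completion of $R_0$, and put $\cA=\cA_0[1/t]$. This is a noetherian Banach ring. Its Berkovich spectrum $\cM(\cA)$ is the compact space of semivaluations on $R'$ that are nonnegative on $R_0$ and send $t$ to $\epsilon$. It contains all $\xi\in\cV$ near $\xi_0$. By enlarging $R'$ and $R_0$ we can shrink it to an arbitrarily small neighborhood of $\xi_0$. At each of its points the discs $|x-c_h|\leq|s_h|$ are disjoint, so each of its points is Schottky.

Let $\cA_0\langle\Pi\rangle$ be the completion of the $\cA_0$-algebra generated by the monomials $t^jz^m$, where $j\in\Z$, $m\in M$ and $j\epsilon+m\geq0$ on $\Pi$. Put $\cA\langle\Pi\rangle=\cA_0\langle\Pi\rangle[1/t]$, and define $\cA_0\langle P\rangle$ and $\cA\langle P\rangle$ in the same way. These rings are noetherian, and $\cA\langle\Pi\rangle$ is flat over $\cA\langle P\rangle$.

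\emph{Step 2: a finite matrix.}
Put $u_h=s_h/(x-c_h)$, so that $u_{-i}\circ\gamma_i=u_i^{-1}$. Put $z_{\pm i}=z(\gamma_i)^{\pm1}\in\cA\langle\Pi\rangle$. Fix an integer $d'\geq0$ with $d'\geq d_i$ for all $i$. By the Mittag-Leffler decomposition, a section of $L_z(d'p)$ is a series
\[
f=f_\infty(x)+\sum_h\sum_{j\geq1}\alpha_{h,j}u_h^j,\qquad\deg f_\infty\leq d',\quad\alpha_{h,j}\to0,
\]
such that $f\circ\gamma_i=z_if$ on the circle $|u_i|=1$ for each $i$. On the circle $|u_h|=1$ we have $u_{h'}=-\delta_{h'h}/(1+\delta_{hh'}u_h^{-1})$, and hence
\[
f=\sum_{j\geq1}\alpha_{h,j}u_h^j+\sum_{j\geq0}\beta_{h,j}(f)\,u_h^{-j}.
\]
Here $\beta_{h,j}$ is a bounded $\cA$-linear form in the coefficients of $f$. For $j>d'$, its coefficients lie in $t^j\cA_0$. The conditions on $f$ become
\[
\alpha_{h,j}=z_{-h}\,\beta_{-h,j}(f)\quad(j\geq1),\qquad\beta_{-i,0}(f)=z_i\,\beta_{i,0}(f)\quad(1\leq i\leq g).
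\]

For $j_0$ large, the equations with $j>j_0$ are solved uniquely by a convergent geometric series. They express the $\alpha_{h,j}$ with $j>j_0$ as $\cA\langle\Pi\rangle$-linear forms in the other unknowns. The remaining equations form a matrix $\Phi$ over $\cA\langle\Pi\rangle$ with $2gj_0+g$ rows and $2gj_0+d'+1$ columns. Let $\Phi_i$ consist of the $2gj_0+d_i+1$ columns that remain when we require $\deg f_\infty\leq d_i$. Let $I$ be the ideal of minors expressing that $\dim\ker\Phi_i\geq i$ for all $i$, and put $\cB=\cA\langle\Pi\rangle/I$.

The construction commutes with specialization to affinoid algebras over valued fields, and after any such specialization $\ker\Phi_i=H^0(L_z(d_ip))$. This functor determines the cokernel of the transpose of $\Phi_i$, and therefore its Fitting ideals. So the fiber of $\cB$ over $\xi$ is $(X_\xi)_\Pi$, with its determinantal scheme structure.

\emph{Step 3: finiteness.}
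The points of $\cM(\cB)$ above $P\times\partial P'$ form a compact set whose image in $\cM(\cA)$ misses $\xi_0$. After shrinking, this set is empty. For each facet of $\Pi$ in $P\times\partial P'$, choose a monomial $t^jz^m\in\cA_0\langle\Pi\rangle$ whose valuation vanishes exactly on that facet. These monomials have positive valuation everywhere on $\cM(\cB)$, so they are topologically nilpotent in $\cB$.

Modulo $t$, the ring $\cA_0\langle\Pi\rangle$ is finite over the subring generated by $\cA_0\langle P\rangle$ and these monomials. Let $\cB_0$ be the image of $\cA_0\langle\Pi\rangle$ in $\cB$. The monomials are nilpotent in $\cB_0/t\cB_0$, so this ring is finite over $\cA_0\langle P\rangle$. By completeness, so is $\cB_0$. Thus $\cB$ is finite over $\cA\langle P\rangle$.

\emph{Step 4: flatness.}
Let $k$ be the residue field of a maximal ideal of $\cA\langle P\rangle$. Then $k=k_0[1/t]$ for a $t$-adically complete noetherian domain $k_0$. By the Artin--Tate theorem, $k_0$ is semilocal of dimension one. It is therefore a complete local ring, and $k$ is a complete discretely valued field. The fiber of $\cA\langle\Pi\rangle$ over $k$ is the affinoid algebra of a product of annuli. It is regular of dimension $g-\rho=|\lambda|$.

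Let $n'$ be the number of entries of $\Phi$. Let $D\subseteq\mathbb A^{n'}_\Z$ be the scheme of all matrices that satisfy the rank conditions of Step 2. It is flat over $\Z$, with Cohen--Macaulay fibers of pure codimension $|\lambda|$ \cite{HE,KL}. So $\Spec\cA\langle\Pi\rangle\times D$ is flat over $\cA\langle P\rangle$, and its fiber over $k$ is Cohen--Macaulay of pure dimension $n'$.

Inside this product, $\Spec\cB$ is cut out by the $n'$ equations of the graph of $\Phi$. By Step 3, they cut the fiber down to a finite scheme. Hence they form a regular sequence on the fiber at each of their common zeros. The local criterion \cite[Corollary to Theorem 22.5]{Mat} shows that $\cB$ is flat over $\cA\langle P\rangle$.

The rank of $\cB$ is locally constant on $\cM(\cA\langle P\rangle)$, and the fiber of this compact space over $\xi_0$ is connected. After shrinking, the rank is a constant $n$. This proves (a).

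\emph{Step 5: Newton polygons.}
For $m\in M$, write the characteristic polynomial of $z^m$ on $\cB$ as
\[
\sum_{j=0}^n\ \sum_{\nu\in\Z^\rho}\chi_{j,\nu}\,z^\nu Y^j\in\cA\langle P\rangle[Y],\qquad\chi_{j,\nu}\in\cA.
\]
For $\vartheta\in\R$, its Gauss valuation can be computed from the roots or from the coefficients:
\begin{equation}\label{eq:newton}
\sum_{x\in S(\xi,y)}\min(\vartheta,\langle m,x\rangle)=\min_{j,\nu}\bigl(\xi(\chi_{j,\nu})+\langle\nu,y\rangle+j\vartheta\bigr).
\end{equation}
Restrict $\vartheta$ to a compact interval containing $m(\Pi)$ in its interior. The left side is then bounded. The terms on the right tend to infinity with $\nu$, uniformly in $(\xi,y,\vartheta)$, so only finitely many of them matter. On a small neighborhood $V$ of $\xi_0$, those with $\xi_0(\chi_{j,\nu})=\infty$ do not matter either. Each remaining $\chi_{j,\nu}$ can be replaced by a nearby element of $R'$ that has the same valuation on $V$. So the right side is continuous, and it depends on $\xi\in V$ only through the values of $\xi$ on finitely many nonzero elements of $R$.

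As a function of $\vartheta$, the left side of \eqref{eq:newton} determines the multiset $m(S(\xi,y))$. Choose finitely many $m$ whose powers span the polynomials of degree at most $n$ on $N_\R$. The corresponding multisets determine a point of $\Sym^n\Pi$. They do so continuously, since $\Sym^n\Pi$ is compact. This proves (b) and (c).
\end{proof}

\begin{cor}\label{cor:continuous}
The cycle $\trop[X_\xi]$ is continuous on the set of $\lambda$-general Schottky points of $\cV$.
\end{cor}

\begin{proof}
Given such a point $\xi_0$, apply Proposition \ref{prop:family} to the boxes of Lemma \ref{lem:boxes} for the set $\trop(X_{\xi_0})$. By \S\ref{subsec:trop}, we have $\trop[X_\xi]_{\Pi,y}=S(\xi,y)$ for almost all $y$. This gives continuity at $\xi_0$ for test functions with small support. A partition of unity finishes the proof.
\end{proof}

\section{The tropical Brill--Noether formula}\label{sec:main}

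\begin{defn}
Let $(C,p)$ be the generic lift of $(\Gamma,w)$. The \emph{Brill--Noether cycles} are
\[
Z^\lambda(\Gamma,w)=\trop[W^\lambda(C,p)]\qquad\text{and}\qquad Z^r_d(\Gamma)=\trop[W^r_d(C)].
\]
\end{defn}

By Lemmas \ref{lem:generic} and \ref{lem:path}, these are effective tropical $\rho$-cycles on $\Jac(\Gamma)$ and $\Pic^d(\Gamma)$. They involve no choices and are compatible with isometries. For the rectangle $\lambda$ associated with $(r,d)$ and any $w$, we have $Z^r_d(\Gamma)=Z^\lambda(\Gamma,w)+dw$.

\subsection{Comparison with other lifts}

We call $(G,w)$ \emph{trivalent} if $w$ has valence $2$ and all other vertices have valence $3$.

\begin{thm}\label{thm:general}
\leavevmode
\begin{enumerate}
\item[(a)] For every $\ell_0>0$ in $\sigma_G$ there is a nonzero $F\in R$ with the following property. If $\ell$ is near $\ell_0$ and $\xi$ is a plumbing of type $\ell$ with $\xi(F)=\xi_\ell(F)$, then $\xi$ is $\lambda$-general and
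\[
\trop[W^\lambda(C_\xi,p)]=Z^\lambda(\Gamma_\ell,w).
\]
\item[(b)] Let $(G,w)$ be trivalent. There is an open set of edge lengths, containing all $\Q$-linearly independent ones, for which this conclusion holds for every lift of residue characteristic zero.
\end{enumerate}
\end{thm}

The condition $\xi(F)=\xi_\ell(F)$ says that the initial form of $F$ does not vanish at the leading terms of the parameters. In residue characteristic zero, or sufficiently large, this is a nonempty Zariski open condition on those leading terms. This is what `general lift' means in Theorem \ref{C}.

\begin{proof}
(a) Choose a compact subset of $N_\R$ that surjects onto $\Jac(\Gamma_\ell)$ for all $\ell$ near $\ell_0$. Cover it by the interiors of finitely many sets $\bigcap_j\Pi_j$ from Lemma \ref{lem:boxes}, with boxes adapted to $\trop(X_{\xi_{\ell_0}})$. Proposition \ref{prop:family} gives one neighborhood $V$ of $\xi_{\ell_0}$ and one finite set $\cF$ that work for all these boxes. After shrinking $V$ and enlarging $\cF$, we may assume that membership in $V$ depends only on the values on $\cF$.

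Let $F$ be the product of the elements of $\cF$. A plumbing $\xi$ of type $\ell$ satisfies $\xi(f)\geq\xi_\ell(f)$ for all $f\in R$. So $\xi(F)=\xi_\ell(F)$ forces $\xi$ and $\xi_\ell$ to agree on $\cF$. For $\ell$ near $\ell_0$ we have $\xi_\ell\in V$, and hence $\xi\in V$. Part (a) of Proposition \ref{prop:family} shows that $\xi$ is $\lambda$-general. Part (c) and Lemma \ref{lem:boxes} show that $\trop[X_\xi]=\trop[X_{\xi_\ell}]$.

(b) Let $\ell_0$ have $\Q$-linearly independent entries, and write $F=\sum_\nu f_\nu(a,b)q^\nu$ for the element given by (a). For $\ell$ near $\ell_0$, the numbers $\langle\nu,\ell\rangle$ with $f_\nu\neq0$ are pairwise distinct.

Consider a lift of $(\Gamma_\ell,w)$ of residue characteristic zero. Enlarge $K$ so that its residue field has infinite transcendence degree. We may change the coordinate on each $\PP^1_v$ by an element of $\PGL_2(K^\circ)$, which must fix $\infty$ if $v=w$. There are three edge directions at $v\neq w$ and two at $w$. So we can prescribe the residues of all the $a_e$ and $b_e$, and we make them algebraically independent over $\Q$. The resulting plumbing has $\xi(f_\nu)=0$ whenever $f_\nu\neq0$. Hence $\xi(F)=\xi_\ell(F)$, and (a) applies.
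\end{proof}

\begin{thm}\label{thm:every}
Let $(C,p)$ be a lift of $(\Gamma,w)$ over any valued field.
\begin{enumerate}
\item[(a)] If $(C,p)$ is $\lambda$-general, then $\trop[W^\lambda(C,p)]$ is joined to $Z^\lambda(\Gamma,w)$ by a continuous path of effective tropical cycles supported on $W^\lambda(\Gamma,w)$.
\item[(b)] Let $U\subseteq\Jac(\Gamma)$ be open with $\dim(U\cap W^\lambda(\Gamma,w))\leq\rho$. Then $W^\lambda(C,p)$ has pure dimension $\rho$ over $U$, and $\trop[W^\lambda(C,p)]=Z^\lambda(\Gamma,w)$ on $U$.
\end{enumerate}
\end{thm}

\begin{proof}
Present $(C,p)$ by a plumbing and take the path of Lemma \ref{lem:path}. Part (a) follows from Corollary \ref{cor:continuous} and \eqref{eq:spec}.

For (b), let $x\in U$. Take the boxes of Lemma \ref{lem:boxes} inside $U$ and adapted to $W^\lambda(\Gamma,w)$. By \eqref{eq:spec}, they are adapted to $\trop(X_\xi)$ for every $\xi$ on the path, including the initial point. By Proposition \ref{prop:family}, each $X_\xi$ has pure dimension $\rho$ over a fixed neighborhood of $x$, and $\trop[X_\xi]$ varies continuously there. On a small such neighborhood, the balancing condition makes each of these cycles an integer combination of the $\rho$-cells of $W^\lambda(\Gamma,w)$. The coefficients are continuous and integral, so they are constant along the path.
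\end{proof}

\subsection{The proof of the tropical Brill--Noether formula}

\begin{thm}\label{thm:marked}
The cycle $Z^\lambda(\Gamma,w)$ is supported on $W^\lambda(\Gamma,w)$, and
\[
|\lambda|!\,Z^\lambda(\Gamma,w)=f^\lambda\,[\Theta]^{|\lambda|}
\]
modulo homological and numerical equivalence. The cycles $Z^\lambda$ form the only assignment with the following two properties.
\begin{enumerate}
\item[(i)] For every $(G,w)$, the map $\ell\mapsto Z^\lambda(\Gamma_\ell,w)$ is continuous on $\sigma_G$.
\item[(ii)] If $(G,w)$ is trivalent and the $\ell_e$ are $\Q$-linearly independent, then $Z^\lambda(\Gamma_\ell,w)=\trop[W^\lambda(C,p)]$ for every lift of residue characteristic zero.
\end{enumerate}
\end{thm}

\begin{proof}
The statement on the support is \eqref{eq:spec}, and the homology class is given by Proposition \ref{prop:class}. Homological equivalence implies numerical equivalence on tropical Jacobians \cite[\S5]{GS}. Property (i) follows from Corollary \ref{cor:continuous}, applied to $\ell\mapsto\xi_\ell$. Property (ii) is part of Theorem \ref{thm:general}(b).

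Every marked metric graph of genus $g$ is of the form $(\Gamma_\ell,w)$ with $(G,w)$ trivalent and $\ell\in\sigma_G$. The $\Q$-linearly independent lengths are dense in $\sigma_G$, and a cycle is determined by its measure. This gives uniqueness.
\end{proof}

\begin{thm}\label{thm:unmarked}
The cycles $Z^r_d(\Gamma)$ have all the properties stated in Theorem \ref{A}, and are determined by properties \textup{(i)} and \textup{(ii)} there.
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:marked} to the rectangle $\lambda$ with $r+1$ rows of length $g-d+r$. The hook length formula gives
\[
\frac{f^\lambda}{|\lambda|!}=\prod_{i=0}^r\frac{i!}{(g-d+r+i)!}.
\]
If $\Gamma$ is trivalent with independent edge lengths, we can place $w$ inside an edge so that the lengths remain independent. Every lift of $\Gamma$ has a point retracting to $w$, so (ii) follows from its marked version. Uniqueness follows from density, as before.
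\end{proof}

\subsection{Consequences of the formula}

\begin{cor}
\leavevmode
\begin{enumerate}
\item[(a)] We have $Z^0_d(\Gamma)=[W^0_d(\Gamma)]$. If $g-d+r\geq1$, then $K_\Gamma-Z^r_d(\Gamma)=Z^{g-d+r-1}_{2g-2-d}(\Gamma)$.
\item[(b)] If $\rho>0$, then the support of $Z^r_d(\Gamma)$ is connected.
\item[(c)] The locus $W^r_d(\Gamma)$ meets every nonzero effective tropical cycle of dimension $g-\rho$ on $\Pic^d(\Gamma)$.
\end{enumerate}
\end{cor}

\begin{proof}
The first claim in (a) is Lemma \ref{lem:Wk}. The second is Serre duality on the generic lift $C$, since $K_C$ retracts to the class of $K_\Gamma$ \cite{Baker,AB}. Part (b) holds because $W^r_d(C)$ is connected \cite{FL}.

For (c), let $A$ be such a cycle and put $k=g-\rho$. The first Chern class of $\Theta$ is a positive definite form $Q$ on $N_\R$ \cite[\S8.2]{GS}. By \eqref{eq:mass}, the degree of $[\Theta]^k\cdot A$ is, up to sign,
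\[
k!\sum_\sigma m_\sigma\vol_\sigma(\sigma)\,\bigl(\textstyle\bigwedge^kQ\bigr)(\eta_\sigma,\eta_\sigma)\neq0.
\]
Hence $Z^r_d(\Gamma)\cdot A\neq0$, and the two supports meet.
\end{proof}

\subsection{Two examples}

\begin{example}[Weights are necessary]\label{ex:weight}
Let $\Gamma$ have three vertices $v_1,v_2,v_3$ and two edges of arbitrary lengths between each pair, so that $g=4$. Take a class in $W^1_3(\Gamma)$. Its $v_i$-reduced representative $D_i$ is effective and contains $v_i$. Write $D_i-D_j=\operatorname{div}\phi$. By reducedness, $\phi$ attains one of its two extreme values at $v_i$ and the other at $v_j$.

If $\phi$ were nonconstant, a general level set would separate $v_i$ from $v_j$, and so would have at least four points. But the absolute slopes of $\phi$ at these points add up to at most $\deg D_i=3$. Hence $D_1=D_2=D_3=v_1+v_2+v_3$, and $W^1_3(\Gamma)$ is a single point. The class \eqref{eq:class} has degree $2$, so this point must have weight $2$.
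\end{example}

\begin{example}[The residue characteristic matters]\label{ex:two}
Let $K$ have characteristic zero with $\val(2)=1$. In $K^3$ consider the eight vectors
\[
e_1,e_2,e_3,\qquad s=e_1+e_2+e_3,\qquad f_i=s-e_i,\qquad u=f_1+f_2=f_3+2e_3.
\]
In $\PP^2$ they form the eight collinear triples
\[
\{e_j,e_k,f_i\},\quad\{e_i,f_i,s\}\quad(\{i,j,k\}=\{1,2,3\}),\qquad\{f_1,f_2,u\},\qquad\{f_3,e_3,u\}.
\]
The incidence graph of points and triples has genus $9$. Erase the bivalent vertex $u$ and split the four-valent vertex $e_3$ to get a trivalent graph $G$. Let $C_0$ be the stable curve with rational components and dual graph $G$. It is defined over $\Z$. Over $K$ it maps to $\PP^2$: the components of the triples map isomorphically to the corresponding lines, and the others are contracted to the corresponding points.

Let $L_0$ be the pull-back of $\mathcal O(1)$, which has degree $8$. A section of $L_0$ is determined by its values at $e_1,e_2,e_3$, so $h^0(L_0)=3$. Any nearby configuration with these collinearities is determined by the four points $e_1,e_2,e_3,s$, and so is projectively equivalent to this one. Hence $L_0$ is an isolated point of $W^2_8(C_0)$.

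Here $\rho=0$. So the relative scheme $W^2_8$ over a versal deformation of $C_0$ has at least the dimension of the base at $L_0$, and it is quasi-finite there. It follows that every smooth curve $C$ close to $C_0$ in the valuation topology carries some $L\in W^2_8(C)$ close to $L_0$. Since $h^0$ is constant near $L_0$ on this scheme, each section of $L_0$ deforms to a section of $L$.

Choose a linear form that takes unit values on the eight vectors. On each of the first seven lines, its zero reduces to a smooth point of the reduction of $C_0$. Parametrize the last line by $f_3+2\tau e_3$, so that its nodes are at $\tau=0,1,\infty$. There the zero has $\val(\tau)=-1$. So if $C$ is close enough to $C_0$, with skeleton $\Gamma$, then $\trop(L)$ is the class of seven vertices and one further point. That point lies at distance $1$ from a vertex, on an edge that is not a bridge.

We may choose $C$ so that $1$ and the edge lengths of $\Gamma$ are $\Q$-linearly independent. Let $H\subseteq\R$ be the $\Q$-span of the edge lengths, and let $w$ be a vertex. Then some coordinate of $\trop(L)-8w$ does not lie in $H$. On the other hand, the generic lift and the finitely many points of its $W^2_8$ are defined over an algebraically closed valued field with value group $H$. Therefore $\trop(L)$ does not lie in the support of $Z^2_8(\Gamma)$.
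\end{example}

\end{document}
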